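\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),ref=\roman*,leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathscr L}
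\newcommand{\Nt}{N^{(1)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\Sym}{Sym}

\title{Special varieties and a converse to Vojta's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05 (11G50, 11J97, 14E30)}
\keywords{Campana's special varieties, abc conjecture, Vojta's conjecture, potential density}

\begin{document}

\begin{abstract}
We show that a smooth projective variety over a number field is special if and only if it has dense points over families of number fields of bounded degree in which Vojta's inequality holds with no discriminant term, up to an arbitrarily small error. As an application, we construct an infinite algebraic extension of $\QQ$ over which the abc, Orbifold Mordell and Bombieri--Lang conjectures hold and every special variety has potentially dense rational points. The proofs use the recently announced proofs of Vojta's conjecture and of the abundance conjecture.
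\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{section:introduction}

Bartsch, Campana, Javanpeykar and Wittenberg proved in \cite{BCJW} that the Weakly Special Conjecture of \cite[Conjecture~1.2]{HT} is incompatible with the abc conjecture. Javanpeykar \cite{J} then showed that any one general type instance of Orbifold Mordell in genus at most one already refutes it. Proofs of abc and of Vojta's conjecture have since been announced \cite{OAIV}, so the proposed description of potential density that remains is Campana's \cite[Conjecture~9.20]{Ca04}.

\begin{conjecture}[Campana]\label{conjecture:campana}
A smooth projective variety $X$ over a number field $K$ is special if and only if $X(L)$ is dense for some finite extension $L/K$.
\end{conjecture}

Here $X$ is \emph{special} if $X_{\overline K}$ has no fibration of general type (see Section~\ref{section:geometry}). Rationally connected varieties and varieties of Kodaira dimension zero are special, and potential density is open for both classes. It is natural to ask whether Conjecture~\ref{conjecture:campana} can fail in the way its predecessor did. Could dense points on some special variety force a violation of abc, or of one of its higher-dimensional versions? In this paper we show, in a precise sense, that they cannot, and that this property characterises special varieties.

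A \emph{test triple} $(Y,D,\varphi)$ over a number field consists of a smooth projective variety $Y$ of positive dimension, a reduced simple normal crossings divisor $D$, and a morphism $\varphi\colon Y\to\PP^N$ that is birational onto its image. Put $h_\varphi=h\circ\varphi$, where $h$ is the absolute logarithmic height, and fix a projective integral model of $(Y,D)$. For a finite extension $L$ of the ground field and $y\in(Y\setminus D)(L)$, put
\[
 \Nt_L(D,y)=\frac1{[L:\QQ]}\sum_{w\,:\,y\text{ meets }D\text{ at }w}\log \mathrm{N}w,
 \qquad d(L)=\frac{\log|\operatorname{disc}L|}{[L:\QQ]},
\]
where $w$ runs over the finite places of $L$. The following statement was conjectured by Vojta \cite[Conjecture~2.3]{Vo98}.

\begin{theorem}[{\cite[Theorem~A]{OAIV}}]\label{theorem:vojta}
For every test triple $(Y,D,\varphi)$ over $K$, every $r\geq1$ and every $\varepsilon>0$, there is a proper closed subset $Z\subset Y$ such that
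\[
 h_{K_Y+D}(y)\leq \Nt_L(D,y)+d(L)+\varepsilon h_\varphi(y)+O(1)
\]
for all $L/K$ of degree at most $r$ and all $y\in(Y\setminus Z)(L)$.
\end{theorem}

This is usually stated with $L=K(y)$. The two forms are equivalent, since $\Nt_L(D,y)+d(L)$ does not decrease when $L$ is enlarged. The term $d(L)$ cannot be dropped, as the quadratic points with $y(1-y)=2^j$ on $(\PP^1,\{0,1,\infty\})$ show. This is why every variety can have dense points of bounded degree, while only some have dense points over a single field.

Let $\sL$ be a set of extensions of $K$ of bounded degree, let $p\geq1$ and let $\delta>0$. We say that $\sL$ \emph{satisfies $\mathrm V(p,\delta)$} if the following holds. For every finite Galois extension $K'/K$ and every test triple over $K'$ with $\dim Y\leq p$, there is a proper closed subset $Z\subset Y$ such that
\begin{equation}\label{equation:V}
 h_{K_Y+D}(y)\leq(1+\delta)\Nt_{LK'}(D,y)+\delta h_\varphi(y)+O(1)
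\end{equation}
for all $L\in\sL$ and all $y\in(Y\setminus Z)(LK')$. Thus, as far as these inequalities can tell, $\sL$ behaves like one number field. Write $X(\sL)=\bigcup_{L\in\sL}X(L)$.

\begin{alphtheorem}\label{theorem:A}
For a smooth projective variety $X$ over a number field $K$, the following are equivalent.
\begin{enumerate}
\item The variety $X$ is special.
\item For all $p\geq1$ and $\delta>0$, there is a set $\sL$ of extensions of $K$ of bounded degree that satisfies $\mathrm V(p,\delta)$ and for which $X(\sL)$ is dense.
\item For every $p\geq1$, there is a set $\sL$ of extensions of $K$ of bounded degree such that $X(\sL)$ is dense, while $X'(\sL)$ is not dense for any nonspecial smooth projective $X'$ over $K$ of dimension at most $p$.
\end{enumerate}
\end{alphtheorem}

Conjecture~\ref{conjecture:campana} asserts that $\sL$ can be taken to have one element. The implication from (ii) to (i) is the familiar mechanism by which Vojta's inequality obstructs density (compare \cite{Ca05,AVA,BCJW}). The new implications are those that start from~(i).

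By iterating the construction we obtain one field that serves all special varieties. To state the result, call a fibration $f\colon X\to Y$ with $\dim Y\geq1$ \emph{hereditarily of general type} over a dense open subset $Y^\circ\subset Y$ if $f$ is smooth over $Y^\circ$ and $f^{-1}(Y')\to Y'$ is of general type for every positive-dimensional subvariety $Y'\subset Y^\circ_{\overline\QQ}$.

\begin{alphtheorem}\label{theorem:B}
Every number field has an infinite algebraic extension $F$ such that the following statements hold for every finite extension $E/F$.
\begin{enumerate}
\item The field $E$ has only finitely many elements of bounded height.
\item If $X$ is a special smooth projective variety over $E$ and $X(E)\neq\emptyset$, then $X(E)$ is dense.
\item Let $(Y,D,\varphi)$ be a test triple over a number field $L_0\subset E$ with $\dim Y=1$, and let $\varepsilon>0$. There is a constant $c$ such that
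\[
 h_{K_Y+D}(y)\leq\Nt_L(D,y)+\varepsilon h_\varphi(y)+c
\]
for all number fields $L$ with $L_0\subset L\subset E$ and all $y\in(Y\setminus D)(L)$.
\item If a fibration $f\colon X\to Y$ of smooth projective varieties over $E$ is hereditarily of general type over $Y^\circ$, then $f(X(E))\cap Y^\circ$ is finite.
\end{enumerate}
\end{alphtheorem}

By (iii), abc holds in all number fields $L\subset E$ with one and the same constant. Together with (i), this gives Orbifold Mordell over $E$.

A fibration of general type onto a curve is hereditarily of general type over its smooth locus. Every fibration onto a variety $Y$ of general type is so over some $Y^\circ$, because the positive-dimensional subvarieties of $Y$ that are not of general type lie in a proper closed subset \cite[Theorem~14.1]{OAIV}. Hence over $F$ the Bombieri--Lang conjecture holds, the examples of \cite{BCJW,J} refute the Weakly Special Conjecture, and Campana's conjecture holds for all curves and surfaces. In higher dimension, (ii) is the existence half of Campana's conjecture over $F$. By (iv), the other half reduces to a geometric statement, the orbifold form of Lang's conjecture (compare \cite{Ca04,RTW}): every fibration of general type is hereditarily so over some $Y^\circ$.

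We do not prove that geometric statement, and we do not prove Conjecture~\ref{conjecture:campana} over number fields. Our method gives no control over Mordell--Weil groups over $F$.

Let us describe the proof. A special variety is a tower of fibrations whose orbifold bases $B$ are of Calabi--Yau type; this is a variant of Campana's decomposition of the core \cite{Ca11}. We adjoin a point of one base at a time. Take a general complete intersection curve $C\subset B\times\PP^1$ of large degree, and a point of $C$ whose second coordinate is an $S$-unit of very large height. For this point Theorem~\ref{theorem:vojta} is asymptotically an equality. We then apply Theorem~\ref{theorem:vojta} to this point and to any other point $y$ over the same field simultaneously, and the discriminant cancels. The remaining error is the maximal slope on $C$ of the cotangent bundle of the \emph{total space} of the family of curves. The Calabi--Yau condition makes this error negligible compared with the height of any new point $y$. The orbifold structure allows us to keep the next fibre locally soluble while introducing very little ramification.

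The use of the universal family and its kernel bundles goes back to Clemens, Ein and Voisin (see \cite{Ein}), and bounding the slope of a kernel bundle by degeneration goes back to Flenner \cite{Fl}. Infinite extensions of $\QQ$ over which prescribed varieties acquire no new points were constructed by Mazur and Rubin \cite{MR}. The curve-excluding fields of Johnson and Ye \cite{JY} are a model-theoretic relative of $F$. Widmer \cite{Wi} used Silverman's inequality \eqref{equation:silverman} to construct fields with property~(i).

Besides Theorem~\ref{theorem:vojta}, the proofs use one further recent result.

\begin{theorem}[\cite{OAIA,OAIM}]\label{theorem:gmm}
Let $(Y,\Delta)$ be a projective klt pair with rational coefficients over an algebraically closed field of characteristic zero. If $K_Y+\Delta$ is pseudo-effective, then $(Y,\Delta)$ has a good minimal model.
\end{theorem}

Theorems~\ref{theorem:vojta} and~\ref{theorem:gmm} come from unrefereed preprints. We use only their statements, so our results may equally be read as consequences of Vojta's conjecture and the good minimal model conjecture. The latter is classical in dimension at most three.

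\begin{con}
Varieties are geometrically integral, and a fibration is a dominant map with geometrically integral generic fibre. A sequence of algebraic points on $Y$ is \emph{generic} if every proper closed subset contains only finitely many of its terms. Every dense set of algebraic points contains a generic sequence, and every sequence has a subsequence that is generic in some subvariety of $Y_{\overline\QQ}$. Along a generic sequence of bounded degree on a test triple, $h_\varphi$ tends to infinity and every Weil height is $O(h_\varphi)$.
\end{con}

\section{Fibrations of Calabi--Yau type}\label{section:geometry}

In this section $k$ is a field that embeds in $\CC$. Let $f\colon X\to Y$ be a fibration over $k$, with $X$ smooth projective and $Y$ normal projective. For a prime divisor $\Gamma\subset Y$, let $m_\Gamma$ be the least multiplicity in $f^*\Gamma$ of a component dominating $\Gamma$. Put $\Delta_f=\sum(1-1/m_\Gamma)\Gamma$. This divisor does not depend on the smooth model of $X$. We recall two facts from \cite[\S1 and Theorem~2.7]{Ca04}.

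\begin{enumerate}[label=(F\arabic*)]
\item Every fibration has a \emph{neat} birational model, with $Y$ smooth and $\Delta_f$ of simple normal crossings support. On such a model, every section of $\lfloor r(K_Y+\Delta_f)\rfloor$ pulls back to a regular section of $(\Omega_X^{\dim Y})^{\otimes r}$, and this remains true on every smooth projective model of $X$. The fibration is \emph{of general type} if and only if $\dim Y\geq1$ and $K_Y+\Delta_f$ is big.
\item A fibration of general type on $X$ factors rationally through every fibration on $X$ whose geometric generic fibre is special.
\end{enumerate}

We say that $f\colon X\to B$ is \emph{of Calabi--Yau type} if $\dim B\geq1$ and there is an effective $\QQ$-divisor $\Theta$ on $B_{\overline k}$ such that $(B_{\overline k},\Delta_f+\Theta)$ is log canonical and $K_B+\Delta_f+\Theta\equiv0$.

\subsection{Complete intersection curves}
Let $f\colon X\to B$ be of Calabi--Yau type, let $m=\dim B$, and let $A$ be very ample on $B$. Put
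\[
 W=B\times\PP^1,\qquad H=A\boxtimes\cO(1),\qquad \partial=B\times\{0,\infty\},\qquad \Delta=\Delta_f\times\PP^1,
\]
and let $t\colon W\to\PP^1$ be the projection. Let $W^\circ$ be the open set where both $W$ and $\lceil\Delta\rceil+\partial$ are smooth. Its complement has codimension at least two.

Let $\gamma\colon V\to W^\circ$ be a morphism from a smooth variety whose image is not contained in $\lceil\Delta\rceil+\partial$. Suppose that $\gamma^*(\Gamma\times\PP^1)$ is divisible by $m_\Gamma$ for each component $\Gamma$ of $\Delta_f$. The \emph{orbifold cotangent bundle} $\cE_V\subset\gamma^*\Omega^1_W(\log(\lceil\Delta\rceil+\partial))$ consists of the forms whose residue along each $\Gamma\times\PP^1$ vanishes on $\frac1{m_\Gamma}\gamma^*(\Gamma\times\PP^1)$. Near $\Gamma=\{z=0\}$, it is the pullback of the cotangent bundle of the root cover $z=u^{m_\Gamma}$.

For $a\geq1$, let $\cM$ be the kernel of $H^0(W,aH)\otimes\cO_W\to\cO_W(aH)$. Let $C\subset W$ be the curve cut out by the geometric generic point of the affine space $H^0(W,aH)^m$. We write $\mu_{\max}$ for the maximal slope of a subsheaf of a vector bundle on a curve.

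\begin{proposition}\label{proposition:curves}
The following statements hold if $a$ is sufficiently large and divisible.
\begin{enumerate}
\item The curve $C$ is smooth and connected, lies in $W^\circ$, and is transversal to $\lceil\Delta\rceil+\partial$. The map $t|_C$ has degree $n=a^mA^m$, and $2g(C)-2\geq an$.
\item Every fibre of $t|_C$ contains at least $n-2$ points that lie outside $\Delta$ and at which $t|_C$ is \'etale. The monodromy group of $t|_C$ is $S_n$.
\item There is a connected finite cover $\gamma\colon C'\to C$ that has ramification index $m_\Gamma$ over $C\cap(\Gamma\times\PP^1)$ for each component $\Gamma$ of $\Delta_f$, and is \'etale elsewhere. The map $C'\to B$ lifts to $X$ \'etale locally on $C'$.
\item $\mu_{\max}(\cE_{C'})\leq0$.
\item $\mu_{\max}(\cM^\vee|_C)\leq2(m+1)^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows from Bertini's theorem and adjunction, which gives $2g(C)-2=m(m+1)an+O(n)$.

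For (ii), call a point of $C$ bad if it lies on $\Delta$ or is a ramification point of $t|_C$. For large $a$, the $2$-jets of the equations at two points of $W^\circ$ can be prescribed independently. Being a bad point of the curve is a condition of codimension $m+1$ on the pair formed by the point and the equations. Pairs of distinct points in a fibre of $t$ form a variety of dimension $2m+1$, so no fibre of $t|_C$ has two bad points. Ramification of index at least three has codimension $m+2>\dim W$, so it does not occur. This gives the first assertion. The monodromy group is therefore transitive and generated by transpositions, so it is $S_n$.

The cover in (iii) exists because $g(C)\geq2$. Outside a closed subset of codimension at least two, every point of $B$ has a preimage near which $f$ is, \'etale locally, a smooth morphism followed by a root cover $z=u^{m_\Gamma}$ (possibly with $m_\Gamma=1$). The image of $C$ avoids this closed subset, and $C'$ lifts locally to the root covers. This proves~(iii).

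For (iv) and (v) we use the following consequence of the openness of ampleness. If a $\QQ$-twisted bundle is nef on one fibre of a projective morphism to an irreducible base, then it is nef on the geometric generic fibre.

To prove (iv), we work over $\CC$. Take a log resolution $\widetilde W$ of $(W,\Delta+\Theta\times\PP^1+\partial)$. Let $\widetilde\Delta$ be the strict transform of this boundary plus the reduced exceptional divisor. Then $K_{\widetilde W}+\widetilde\Delta$ is numerically equivalent to an effective exceptional divisor. Let $W'\to\widetilde W$ be a Kawamata cover adapted to $\widetilde\Delta$, let $\cE'$ be the orbifold cotangent bundle of $(\widetilde W,\widetilde\Delta)$ on $W'$, and let $H'$ be the pullback of $H$. We have $c_1(\cE')\cdot H'^m=0$. Since $K_{\widetilde W}+\widetilde\Delta$ is pseudo-effective, every quotient of $\cE'$ has nonnegative degree on the pullback of any movable class \cite[Theorem~1.3]{CP}. Thus $\cE'$ is $H'$-semistable of slope zero.

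Langer's restriction theorem \cite[Theorem~5.2 and Corollary~5.4]{La} allows nef polarisations. It applies to any smooth divisor of large degree on which the Jordan--H\"older factors remain torsion-free. By this theorem and the openness of semistability, there are $a_1,\dots,a_m$ such that $\cE'$ is semistable of degree zero on the preimage of a general complete intersection of type $(a_1,\dots,a_m)$ in $W$. If every $a_i$ divides $a$, take as $i$-th equation a product of $a/a_i$ general sections of $a_iH$. The result is a union of such curves, so $\cE'^\vee$ is nef on its preimage. Hence $\cE'^\vee$ is nef on the preimage of $C$. On a common cover of this preimage and $C'$, the bundle $\cE$ is a subsheaf of the pullback of $\cE'$. This proves~(iv).

To prove (v), write $a=(m+1)a'$ and let $C_0$ be a general complete intersection of type $(a',\dots,a')$. For large $a'$, adjunction gives $aH\cdot C_0>2g(C_0)$. The Koszul complex and Serre vanishing show that $H^0(W,aH)\to H^0(C_0,aH)$ is surjective. Thus $\cM|_{C_0}$ is the sum of a trivial bundle and the kernel bundle of the complete linear system $|aH|_{C_0}|$. The latter is semistable of slope at least $-2$ \cite[Theorem~1.2]{Bu}. Therefore the twist of $\cM$ by $2H/(H\cdot C_0)$ is nef on $C_0$. Taking products of equations as before, we find that it is nef on $C$. Since $H\cdot C=(m+1)^mH\cdot C_0$, this proves~(v).
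\end{proof}

\subsection{Special varieties as towers}

\begin{lemma}\label{lemma:special}
If $f\colon X\to B$ is of Calabi--Yau type and its geometric generic fibre is special, then $X$ is special.
\end{lemma}

\begin{proof}
Suppose that $X_{\overline k}$ has a fibration of general type onto a variety of dimension $q$. By (F2) it factors through $B$. By (F1) there are two nonzero rational sections of $(\Omega_B^q)^{\otimes r}$, for some $r$, that differ by a nonconstant rational factor and become regular on $X$. By the local description of $f$ in the proof of Proposition~\ref{proposition:curves}(iii), they are regular on the local root covers in codimension one. They therefore restrict to regular sections of $(\bigwedge^q\cE_{C'})^{\otimes r}$. These sections span a line subbundle of positive degree, which contradicts Proposition~\ref{proposition:curves}(iv).
\end{proof}

\begin{proposition}\label{proposition:tower}
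Let $X$ be a special smooth projective variety of positive dimension over $k$. Then some smooth projective model of $X$ has a fibration of Calabi--Yau type over $k$ whose geometric generic fibre is special.
\end{proposition}

\begin{proof}
Consider the fibrations $f\colon X\dashrightarrow Y$ over $k$ with $\dim Y\geq1$ and special geometric generic fibre. The identity is one of them. Choose one with $\dim Y$ minimal, and pass to a neat model. Since $X$ is special, $K_Y+\Delta_f$ is not big.

Fix an ample divisor $A$ on $Y$, and let $\lambda\geq0$ be minimal such that $K_Y+\Delta_f+\lambda A$ is pseudo-effective. This number is rational \cite[Corollary~1.1.7]{BCHM}. Choose an effective $\Theta\sim_\QQ\lambda A$ such that $(Y,\Delta_f+\Theta)$ is klt. The divisor $J=K_Y+\Delta_f+\Theta$ is pseudo-effective and not big.

By Theorem~\ref{theorem:gmm}, this pair has a good minimal model $Y'$ over $\overline k$. Let $Y'\to Z$ be its Iitaka fibration. The map $Y\dashrightarrow Z$ is defined over $k$, and $\dim Z<\dim Y$. Since $Y\dashrightarrow Y'$ is a birational contraction, the orbifold divisor of $X\dashrightarrow Y'$ is the pushforward of $\Delta_f$. Thus a model of the geometric generic fibre of $X\dashrightarrow Z$ has a fibration of Calabi--Yau type onto that of $Y'\to Z$. It is special by Lemma~\ref{lemma:special}. By minimality of $\dim Y$, the variety $Z$ is a point.

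It remains to replace $Y'$ by a model over $k$. As $Z$ is a point, $J$ is $\QQ$-linearly equivalent to its negative part $N_\sigma(J)$ in the sense of \cite[Chapter~III]{Na}. For small rational $\varepsilon>0$, the support of $N_\sigma(J+\varepsilon A)$ contains that of $N_\sigma(J)$. Let $B$ be the ample model of $J+\varepsilon A$. It exists by \cite{BCHM}, it is defined over $k$, and it is the log canonical model of a klt pair $(Y,\Delta_f+\Theta+\Theta')$ with $\Theta'\sim_\QQ\varepsilon A$. The birational contraction $Y\dashrightarrow B$ contracts $N_\sigma(J)$, so the pushforward of $J$ is $\QQ$-linearly trivial. The pushforward of $(Y,\Delta_f+\Theta)$ is klt, since that of $(Y,\Delta_f+\Theta+\Theta')$ is. Resolving $X\dashrightarrow B$ gives the required fibration.
\end{proof}

\section{Two height inequalities}\label{section:heights}

\subsection{Cancelling the discriminant}
Let $\pi\colon\cC\to P$ be a fibration of smooth projective varieties over a number field, whose generic fibre $C$ is a curve of genus $g$. Let $t\colon\cC\to\PP^1$ be a morphism whose restriction to $C$ has degree $n\geq1$ and is \'etale over $0$ and $\infty$. Let $\partial\subset t^{-1}\{0,\infty\}$ be a simple normal crossings divisor that agrees with $t^{-1}\{0,\infty\}$ on $C$. Let $\mu\geq0$ satisfy
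\[
 \mu_{\max}\bigl(\Omega^1_{\cC}(\log\partial)|_C\bigr)\leq\mu,
\]
and let $h_P$ be an ample height on $P$.

\begin{lemma}\label{lemma:cancel}
Let $L_j$ be number fields of bounded degree, and let $x_j\in\cC(L_j)$ be a generic sequence with $\tau_j=h(t(x_j))\to\infty$. Assume that
\begin{equation}\label{equation:tight}
\begin{gathered}
 h_P(\pi(x_j))=o(\tau_j),\qquad
 \Nt_{L_j}(\{0,\infty\},t(x_j))=o(\tau_j),\\
 d(L_j)\leq\frac{2g-2+2n}{n}\,\tau_j+o(\tau_j).
\end{gathered}
\end{equation}
Then, for every test triple $(Y,D,\varphi)$ and every generic sequence $y_j\in Y(L_j)$,
\[
 h_{K_Y+D}(y_j)\leq\Nt_{L_j}(D,y_j)+\frac{\mu\dim Y}{n}\,\tau_j+o\bigl(\tau_j+h_\varphi(y_j)\bigr).
\]
\end{lemma}

\begin{proof}
If a $\QQ$-divisor on $\cC$ has positive degree on $C$, then it becomes $\QQ$-effective after adding the pullback of a divisor on $P$. Its height at $x_j$ is therefore at least $-o(\tau_j)$. Comparing with rational multiples of $t^*\cO(1)$, we see that a divisor of degree $b$ on $C$ has height $b\tau_j/n+o(\tau_j)$ at $x_j$. In particular, \eqref{equation:tight} gives
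\begin{equation}\label{equation:tight2}
 d(L_j)+\Nt_{L_j}(\partial,x_j)\leq h_{K_{\cC}+\partial}(x_j)+o(\tau_j).
\end{equation}

It suffices to prove the inequality along a subsequence of any given subsequence. We may thus assume that $(x_j,y_j)$ is generic in a subvariety of $\cC\times Y$. We may also enlarge the ground field, since this changes $d(L_j)$ and the counting functions by $O(1)$. Let $V$ be a resolution of the subvariety, with projections $u\colon V\to\cC$ and $v\colon V\to Y$, such that $D_V=(u^*\partial+v^*D)_{\mathrm{red}}$ has simple normal crossings. Both projections are surjective. Let $z_j\in V(L_j)$ be the lift of $(x_j,y_j)$.

The map $(u,v)$ is birational onto its image. Hence the last arrow in the exact sequence
\[
 0\longrightarrow\mathcal G\longrightarrow u^*\Omega^1_{\cC}(\log\partial)\oplus v^*\Omega^1_Y(\log D)\longrightarrow\Omega^1_V(\log D_V)
\]
has torsion cokernel. The kernel $\mathcal G$ injects into each summand, so its rank $q$ is at most $\dim Y$. Taking determinants and applying Theorem~\ref{theorem:vojta} to $(V,D_V)$, we get
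\begin{align*}
 h_{K_{\cC}+\partial}(x_j)+h_{K_Y+D}(y_j)
 &\leq h_{\det\mathcal G}(z_j)+h_{K_V+D_V}(z_j)+O(1)\\
 &\leq h_{\det\mathcal G}(z_j)+\Nt_{L_j}(\partial,x_j)+\Nt_{L_j}(D,y_j)+d(L_j)\\
 &\qquad+o\bigl(\tau_j+h_\varphi(y_j)\bigr).
\end{align*}
By \eqref{equation:tight2}, it remains to show that $h_{\det\mathcal G}(z_j)\leq q\mu\tau_j/n+o(\tau_j)$.

For $r\geq1$, put $\mathcal F=\Sym^r\Omega^q_{\cC}(\log\partial)$ and $b=\lceil(rq\mu+2g)/n\rceil$. As $\mu_{\max}(\mathcal F|_C)\leq rq\mu$, the bundle $\mathcal F^\vee\otimes t^*\cO(b)$ is globally generated on $C$. After twisting by $\pi^*\mathcal N$ with $\mathcal N$ sufficiently ample, it is generated by global sections at the generic point of $\cC$. We have an injection $(\det\mathcal G)^{\otimes r}\to u^*\mathcal F$, and $u$ is surjective. So there is a nonzero map $(\det\mathcal G)^{\otimes r}\to u^*(t^*\cO(b)\otimes\pi^*\mathcal N)$. Therefore $r\,h_{\det\mathcal G}(z_j)\leq b\tau_j+o(\tau_j)$. Since $r$ is arbitrary, the lemma follows.
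\end{proof}

\subsection{Fibrations of general type}
A \emph{weight} on a number field $L$ is a function $e$ from its finite places to the positive integers that equals $1$ almost everywhere. We define $\Nt_{L,e}(D,y)$ by replacing $\log\mathrm Nw$ with $(\log\mathrm Nw)/e(w)$ in the definition of $\Nt_L(D,y)$. A variety over $L$ is \emph{$e$-soluble} if, for every finite place $w$, it has a point over a finite extension of $L_w$ of ramification index at most $e(w)$. It is \emph{$e$-soluble in degree $\nu$} if these extensions can be chosen of degree at most $\nu$. By the Lang--Nishimura lemma, both properties are birational invariants of smooth projective varieties.

\begin{lemma}\label{lemma:general_type}
For every $p\geq1$ there is a constant $c_p>0$ with the following property. Let $f\colon X\to Y_0$ be a smooth projective fibration of general type between varieties over a number field $K$, with $\dim Y_0\leq p$. Then there is a test triple $(Y,D,\varphi)$ over $K$, with $Y$ birational to $Y_0$, such that
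\[
 h_{K_Y+D}(y)\geq\Nt_{L,e}(D,y)+c_ph_\varphi(y)-O(1)
\]
for all finite extensions $L/K$, all weights $e$ on $L$, and all $y\in Y(L)$ outside a fixed proper closed subset for which $X_y$ is $e$-soluble.
\end{lemma}

\begin{proof}
Put $q=\dim Y_0$ and pass to a neat model. The coefficients of $\Delta_f$ lie in the DCC set $\{1-1/m:m\geq1\}$. By \cite[Theorem~1.3]{HMX}, there is an integer $r$, bounded in terms of $p$, such that $\lfloor r(K+\Delta_f)\rfloor$ defines a birational map $\varphi$. Let $\omega_0,\dots,\omega_N$ be a basis of its sections.

By \cite{ADK}, we may replace $f$ by a toroidal morphism $f\colon(X,D_X)\to(Y,D)$ of smooth projective pairs such that $\varphi$ is a morphism on $Y$. Then $f^*\Omega^1_Y(\log D)$ is a subbundle of $\Omega^1_X(\log D_X)$. By (F1), the $f^*\omega_i$ are regular sections of $(\Omega_X^q)^{\otimes r}$. Hence the $\omega_i$ are regular sections of $r(K_Y+D)$. Writing $G$ for their fixed divisor, we have
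\[
 r(K_Y+D)\sim\varphi^*\cO(1)+G.
\]

Let $E$ be a component of $f^{-1}(D)$. The residue along $E$ is nonzero on the subbundle $f^*\Omega^1_Y(\log D)$. Thus a local generator of $\cO(K_Y+D)$ pulls back to a $q$-form with a pole along $E$. Since the $f^*\omega_i$ are regular, $E$ has multiplicity at least $r$ in $f^*G$. Therefore $f^*G\geq r(f^*D)_{\mathrm{red}}$.

Spread this inequality out away from finitely many primes, and let $w$ be a place of $L$ over none of them. Suppose that $y$ meets $D$ at $w$. A point of $X_y$ over an extension of ramification index at most $e(w)$ then meets $(f^*D)_{\mathrm{red}}$. So $y$ meets $G$ at $w$ with multiplicity at least $r/e(w)$. Hence $h_G(y)\geq r\Nt_{L,e}(D,y)-O(1)$, which proves the lemma.
\end{proof}

\section{Adjoining points of special varieties}\label{section:adjoining}

We write $\ram$ for ramification indices. Let $0<\eta<1$. An extension $(L,e')/(K,e)$ of weighted number fields is \emph{$\eta$-mild} if, for every finite place $v$ of $K$, the places $w\mid v$ with $\ram(w|v)\,e'(w)\leq e(v)$ have total local degree at least $(1-\eta)[L:K]$. In that case, for every $K$-point $y$,
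\begin{equation}\label{equation:mild}
 \Nt_{L,e'}(D,y)\geq(1-\eta)\Nt_{K,e}(D,y).
\end{equation}
A weight induces a weight on every finite extension, by restriction of places. Mildness is preserved by linearly disjoint base change, because ramification indices do not increase under base change.

We shall use two classical estimates for discriminants. If $t\colon C\to\PP^1$ is a finite morphism of smooth curves over $K$ with ramification divisor $R$, then
\begin{equation}\label{equation:CW}
 d(K(x))\leq h_R(x)+O(1)\qquad\text{whenever }t(x)\in\PP^1(K)
\end{equation}
by \cite[Theorem~5.1.6]{Vo87}. If $z\in\PP^N(\overline K)$ generates an extension $L/K$ of degree $n\geq2$, then by \cite[Theorem~2]{Si}
\begin{equation}\label{equation:silverman}
 h(z)\geq\frac{d(L)-d(K)-\log n}{2n-2}.
\end{equation}

\subsection{Local conditions}

\begin{lemma}\label{lemma:local}
Given $m,b,\nu\geq1$ and $\eta>0$, there is an integer $a_0$ with the following property. Let $B\subset\PP^N$ be a normal projective variety of dimension $m$ and degree $b$ over a nonarchimedean local field $K_v$ of characteristic zero. Let $B^\circ\subset B$ be a smooth dense open subset, let $M/K_v$ have degree at most $\nu$, and let $\Omega\subset B^\circ(M)$ be nonempty and open. Then, for every multiple $a$ of $a_0$, there are $m$ forms of degree $a$ over $K_v$ that cut out on $B$ an \'etale subscheme of $B^\circ$ in which the closed points underlying points of $\Omega$ make up a proportion at least $1-\eta$ of the degree.
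\end{lemma}

\begin{proof}
Choose a point of $\Omega$. The underlying closed point has degree at most $\nu$. By Bertini's theorem, it lies on a smooth geometrically connected curve $\Gamma$ cut out on $B$ by $m-1$ forms of degree $\nu+1$. The degree $b'$ and the genus $g'$ of $\Gamma$ are bounded in terms of $m,b,\nu$. The set $\Gamma(M)\cap\Omega$ is infinite.

Let $a'\geq b'$ be large. Forms of degree $a'$ cut out a complete linear system on $\Gamma$ \cite{GLP}. Choose distinct closed points coming from $\Gamma(M)\cap\Omega$, of total degree between $a'b'-2g'-\nu$ and $a'b'-2g'$. The residual linear system has degree at least $2g'$ and is therefore basepoint-free. So some form of degree $a'$ cuts out a reduced divisor containing the chosen points. They make up a proportion at least $1-\eta$ of it once $a'$ is large in terms of $m,b,\nu,\eta$.

Put $a_0=(\nu+1)a'$. Replace each of the $m$ forms by a product, of total degree $a$, of general forms close to it. The new zero scheme is a disjoint union of small deformations of the old one, and it lies in $B^\circ$. The implicit function theorem gives the assertion about $\Omega$.
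\end{proof}

\subsection{One step of the tower}
Let $K$ be a number field. A \emph{soluble datum} over $K$ consists of a smooth projective fibration $\cX\to T$ of $K$-varieties, weighted extensions $(K_j,e_j)$ of $K$ of bounded degree, and a generic sequence $\beta_j\in T(K_j)$. We require that the fibres $\cX_{\beta_j}$ be $e_j$-soluble in some degree $\nu$ independent of $j$. We freely shrink $T$ and discard finitely many $j$.

\begin{proposition}\label{proposition:step}
Consider a soluble datum, and let $f\colon\cX_{K(T)}\to B$ be a fibration of Calabi--Yau type. Let $p\geq1$ and $0<\eta<1$. Then there is a soluble datum $(\cX'\to T',L_j,e'_j,\beta'_j)$ such that $\cX'\to T'$ has the same generic fibre as $f$ and each $(L_j,e_j')$ is an $\eta$-mild extension of $(K_j,e_j)$. Moreover, the following hold for every finite Galois extension $K'/K$.
\begin{enumerate}
\item For large $j$, we have $[L_jK':K_jK']=[L_j:K_j]$. The least height of an element of $L_jK'\setminus K_jK'$ tends to infinity with $j$.
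\item Let $(Y,D,\varphi)$ be a test triple over $K'$ with $\dim Y\leq p$. Let $y_j\in Y(L_jK')\setminus Y(K_jK')$ be a generic sequence, indexed by an infinite set of $j$. Then, for large $j$,
\[
 h_{K_Y+D}(y_j)\leq\Nt_{L_jK',e_j'}(D,y_j)+\eta h_\varphi(y_j).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the family of curves.}
We use the notation of Section~\ref{section:geometry} with $k=K(T)$. Spread out $B$, $A$, $\Delta_f$ and $f$ over $T$, so that $B$ extends to a flat family $\mathcal B\to T$ of normal varieties. Let $T'\subset\mathcal B$ be a dense open subset, smooth over $T$, over which $f$ is smooth. Put $\cX'=f^{-1}(T')$. Choose $a$ so that Proposition~\ref{proposition:curves} applies, Lemma~\ref{lemma:local} applies with $b=A^m$, and
\begin{equation}\label{equation:a}
 n\geq\max(5,2/\eta),\qquad a>8p(m+1)^m/\eta.
\end{equation}

Let $P\to T$ be the vector bundle with fibres $H^0(\mathcal B_\beta\times\PP^1,aH)^m$, and let $\cC\subset(\mathcal B\times\PP^1)\times_TP$ be the universal complete intersection. Over a dense open subset $P^\circ$, its fibres $C_s$ satisfy Proposition~\ref{proposition:curves}(i) and~(ii). After shrinking $P^\circ$, the cover $\gamma\colon C'\to C$ spreads out to a smooth family $\cC'\to P'$, with $P'\to P^\circ$ finite \'etale. We may also assume that there is an \'etale surjection $U\to\cC'$, with $U$ affine, and a $\mathcal B$-morphism $U\to\cX$. Let $\nu'\geq\nu$ bound the degree of $U\to\cC$ and the projective degrees of the fibres of $\cX'\to T'$.

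The projection $\cC\to\mathcal B\times\PP^1$ is the vector bundle $\cM^{\oplus m}$. The map $\cC'\to\cC$ is \'etale away from $\Delta$ and is locally a root cover along $\Delta$. Hence $\Omega^1_{\cC'/K}(\log\partial)|_{C'}$ has a filtration with three graded pieces: a trivial bundle coming from $\Omega^1_T$, the bundle $\cE_{C'}$, and $\gamma^*(\cM^\vee)^{\oplus m}$. Put $n'=n\deg\gamma$ and $g'=g(C')$. By Proposition~\ref{proposition:curves}(iv) and~(v),
\begin{equation}\label{equation:slope}
 \frac1{n'}\,\mu_{\max}\bigl(\Omega^1_{\cC'/K}(\log\partial)|_{C'}\bigr)\leq\frac{2(m+1)^m}{n}.
\end{equation}
Fix a compactification of $\cC'\to P'$ as in Section~\ref{section:heights}.

\smallskip\noindent\emph{Step 2: choice of the curve.}
Fix $j$, and put $B_j=\mathcal B_{\beta_j}$ and $R=H^0(B_j,aA)^m$. Let $v$ be a finite place of $K_j$, with completion $K_v$. Call a closed point $z$ of $T'_{\beta_j}\otimes K_v$ \emph{good} if $\cX'_z$ has a point over an extension $M$ of $K_v(z)$ of degree at most $\nu'$ with $\ram(M/K_v)\leq e_j(v)$. Let $R_v\subset R\otimes K_v$ be the set of tuples whose zero scheme is \'etale, lies in $T'$, and has good points of total degree at least $(1-\eta)n$.

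The set $R_v$ is open, since $\cX'\to T'$ is smooth. It is also nonempty. Indeed, $\cX_{\beta_j}$ has a point over some $M/K_v$ of degree at most $\nu$ and ramification index at most $e_j(v)$. By smoothness, $f(\cX'_{\beta_j}(M))$ is nonempty and open, and Lemma~\ref{lemma:local} applies to it.

Let $\sigma\in R$ have an \'etale zero scheme contained in $T'$. Over each of its points, the fibre of $\cX'$ has a closed point of degree at most $\nu'$. The residue fields of these points are unramified almost everywhere. So $\sigma\in R_v$ for all $v$ outside a finite set $S_\sigma$. By weak approximation, the tuples $\sigma'\in R$ that lie in $R_v$ for every $v\in S_\sigma$ are Zariski dense.

A point $s\in P(K_j)$ over $\beta_j$ is a polynomial $s(t)$ of degree at most $a$ with coefficients in $R$. Prescribing $s(1)=\sigma$ and $s(-1)=\sigma'$, we find a Zariski dense set of $s$ with the following property:
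\begin{equation}\label{equation:two_fibres}
 \text{for every finite place $v$, there is $t_v\in\{1,-1\}$ with $s(t_v)\in R_v$.}
\end{equation}
Since $(\beta_j)$ is generic and $P$ has only countably many closed subsets, we can choose such points $s_j\in P^\circ(K_j)$ to form a generic sequence. Let $s'_j\in P'$ lie over $s_j$, and let $C'_j\to C_j$ be the corresponding curves.

Choose a finite set $S_j$ of finite places of $K_j$ outside of which the following hold. The curves $C_j$ and $C'_j$, the latter viewed as a $K_j$-scheme, have smooth proper models. The map $t$ is finite flat and satisfies the first assertion of Proposition~\ref{proposition:curves}(ii) in every fibre. The map $C'_j\to C_j$ is finite, and \'etale away from the closure of $C_j\cap\Delta$. Finally, $U_{s_j'}\to C_j'$ extends to a separated \'etale surjection.

\smallskip\noindent\emph{Step 3: choice of the point.}
By Hilbert's irreducibility theorem, the fibre of $t|_{C_j}$ over some $t_*\in K_j^\times$ has Galois group $S_n$. Choose a finite set $S_*$ of places, disjoint from $S_j$, whose Frobenius elements meet every conjugacy class of this group. Choose $t_0\in K_j^\times$ close to $t_v$ for $v\in S_j$ and close to $t_*$ at $S_*$. Let $\ell$ be a prime number lying under no place of $S_j\cup S_*$, and put
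\[
 t_j=t_0\ell^{\,r},\qquad\tau_j=h(t_j),
\]
with $r$ large and divisible. Then $t_j$ is close to $t_0$ at $S_j\cup S_*$. So $s_j(t_j)\in R_v$ for all $v\in S_j$. The Galois group of the fibre over $t_j$ meets every conjugacy class of $S_n$, and is therefore $S_n$. This fibre is thus a closed point $x_j$, whose residue field $L_j$ has degree $n$ over $K_j$. Let $x'_j\in C_j'$ lie over $x_j$, with residue field $L'_j$. Let $\beta'_j$ be the image of $x_j$ in $\mathcal B$.

For fixed $j$, we have $\tau_j\to\infty$ as $r\to\infty$, while the set of primes dividing $t_j$ does not change. We may therefore choose $r=r(j)$ so large that $\tau_j\geq j$, that $\beta'_j\in T'$, that $(x'_j)$ is generic in $\cC'$, and that
\begin{gather}
 h(s'_j)+\sum_{v\in S_j}\log\mathrm Nv+\Nt_{K_j}(\{0,\infty\},t_j)\leq\tau_j/j,\label{equation:small}\\
 d(L'_j)\leq\Bigl(\frac{2g'-2+2n'}{n'}+\frac1j\Bigr)\tau_j,\qquad d(L_j)-d(K_j)\geq\frac23\,a\tau_j.\label{equation:disc}
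\end{gather}
The first inequality in \eqref{equation:disc} comes from \eqref{equation:CW} for $C'_j$. The second comes from Theorem~\ref{theorem:vojta} for $C_j$, since $2g(C_j)-2\geq an$. The sequence $(\beta'_j)$ is generic because $\cC'$ dominates $\mathcal B$.

\smallskip\noindent\emph{Step 4: the weights.}
Let $w$ be a finite place of $L_j$ over a place $v$ of $K_j$. Suppose first that $v\in S_j$. If $w$ corresponds to a good point, with extension $M$, put $e'_j(w)=\ram(M/L_{j,w})$. Otherwise put $e'_j(w)=\nu'$. Then $\cX'_{\beta'_j}$ has a local point of the required kind at $w$. The mildness condition holds at $v$ because $s_j(t_j)\in R_v$.

Suppose now that $v\notin S_j$. Let $e'_j(w)$ be the least value of $\ram(w'|w)$, where $w'$ runs over the places of $L'_j$ above $w$. By Hensel's lemma, $x'_j$ lifts to $U$ over an unramified extension of $L'_{j,w'}$ of degree at most $\nu'$ over $L_{j,w}$. This gives the required point of $\cX'_{\beta_j'}$. If the reduction of $x_j$ at $w$ lies outside $\Delta$ and $t$ is \'etale there, then $\ram(w|v)=e'_j(w)=1$. Such places have total local degree at least $n-2\geq(1-\eta)n$.

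We have therefore constructed a soluble datum, and $(L_j,e'_j)/(K_j,e_j)$ is $\eta$-mild.

\smallskip\noindent\emph{Step 5: heights.}
Fix $K'$. By \eqref{equation:disc},
\[
 d(L_jK')-d(K_jK')\geq\tfrac23a\tau_j-d(K').
\]
Thus $L_jK'\neq K_jK'$ for large $j$. The Galois group of the fibre over $K_jK'$ is then a nontrivial normal subgroup of $S_n$, so it contains $A_n$. Hence $L_jK'/K_jK'$ has degree $n$ and no intermediate fields. By \eqref{equation:silverman}, for large $j$,
\begin{equation}\label{equation:gap}
 h(z)\geq\frac{a\tau_j}{4n}\qquad\text{for all }z\in\PP^N(L_jK')\setminus\PP^N(K_jK').
\end{equation}
This proves (i).

For (ii), apply Lemma~\ref{lemma:cancel} to the points $x'_j$ and the fields $L'_jK'$, treating each geometric component of $\cC'$ separately. Its hypotheses hold by \eqref{equation:small} and \eqref{equation:disc}. With \eqref{equation:slope}, it gives
\[
 h_{K_Y+D}(y_j)\leq\Nt_{L'_jK'}(D,y_j)+\frac{2p(m+1)^m}{n}\,\tau_j+o\bigl(\tau_j+h_\varphi(y_j)\bigr).
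\]
By the definition of $e'_j$ outside $S_j$ and by \eqref{equation:small}, we have $\Nt_{L'_jK'}(D,y_j)\leq\Nt_{L_jK',e'_j}(D,y_j)+o(\tau_j)$. For large $j$, the points $y_j$ and $\varphi(y_j)$ have the same field of definition. So $\tau_j\leq4nh_\varphi(y_j)/a$ by \eqref{equation:gap}. Now (ii) follows from \eqref{equation:a}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proposition}\label{proposition:main}
Let $X$ be a special smooth projective variety over a number field $K$, let $p\geq1$, and let $\delta>0$. There are extensions $L_j/K$ of bounded degree and a generic sequence of points $x_j\in X(L_j)$ such that the following hold for every finite Galois extension $K'/K$.
\begin{enumerate}
\item The least height of an element of $L_jK'\setminus K'$ tends to infinity with $j$.
\item The set $\{L_j\}$ satisfies $\mathrm V(p,\delta)$.
\item Let $X'\to Y$ be a smooth projective fibration of general type over $K'$ with $\dim Y\leq p$. Then the set of all $y\in Y(L_jK')$, for varying $j$, such that $X'_y$ is $1$-soluble over $L_jK'$ is not dense in $Y$.
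\item Suppose that $X(K)\neq\emptyset$ and that $j$ is large. Then, over every finite place of $K'$, the unramified places of $L_jK'$ have total local degree at least $[L_jK':K']/(1+\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $0<\eta<\min(1,\delta,c_p)$ with $(1-\eta)^{-\dim X}\leq1+\delta$. A closed point of $X$ provides a weight $e$ on $K$ for which $X$ is $e$-soluble in bounded degree. If $X(K)\neq\emptyset$, we take $e=1$. This gives a constant soluble datum with $T=\Spec K$.

Given a soluble datum whose generic fibre is special and of positive dimension, replace that fibre by the model of Proposition~\ref{proposition:tower}. By Lang--Nishimura, this does not affect solubility for large $j$. Then apply Proposition~\ref{proposition:step}. The new generic fibre is special and has smaller dimension. After $l\leq\dim X$ steps, the base is birational to $X$. We obtain towers of $\eta$-mild extensions
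\[
 (K,e)=(K_{0,j},e_{0,j})\subset\dots\subset(K_{l,j},e_{l,j})
\]
and a generic sequence in $X(L_j)$, where $L_j=K_{l,j}$. For large $j$, the steps remain $\eta$-mild after composing with $K'$. This gives (iv), and Proposition~\ref{proposition:step}(i) gives~(i).

Consider a test triple over $K'$ with $\dim Y\leq p$, and a generic sequence of points $y\in Y(L_jK')$, where $j$ depends on $y$. After passing to a subsequence, $j$ is constant or strictly increasing. If $j$ is constant, put $i=l$. Otherwise, we may assume that the least $i$ with $y\in Y(K_{i,j}K')$ is constant. In both cases, all but finitely many terms satisfy
\begin{equation}\label{equation:level}
 h_{K_Y+D}(y)\leq\Nt_{K_{i,j}K',e_{i,j}}(D,y)+\eta h_\varphi(y).
\end{equation}
Indeed, if $j$ is constant or $i=0$, then the weighted field is fixed and this follows from Theorem~\ref{theorem:vojta}. Otherwise it is Proposition~\ref{proposition:step}(ii).

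By \eqref{equation:mild}, the counting function in \eqref{equation:level} is at most $(1+\delta)\Nt_{L_jK'}(D,y)$. Thus no generic sequence violates \eqref{equation:V}, which proves~(ii).

If (iii) fails, apply \eqref{equation:level} to the test triple of Lemma~\ref{lemma:general_type} and to a generic sequence with $1$-soluble fibres. By mildness, every finite place $v$ of $K_{i,j}K'$ has an extension to $L_jK'$ of ramification index at most $e_{i,j}(v)$. So $X'_y$ is $e_{i,j}$-soluble over $K_{i,j}K'$. Since $\eta<c_p$, Lemma~\ref{lemma:general_type} contradicts \eqref{equation:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
Suppose that $X$ is special, and take $\sL=\{L_j\}$ as in Proposition~\ref{proposition:main}. Part (ii) of that proposition gives condition~(ii). A nonspecial variety has a fibration of general type over some $K'$, and a fibre with a rational point is $1$-soluble. So part (iii) gives condition~(iii).

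Condition (iii) implies (i), as one sees by taking $p=\dim X$ and $X'=X$.

Finally, suppose that (ii) holds and that $X$ is not special. Let $p=\dim X$, and let $(Y,D,\varphi)$ be the test triple that Lemma~\ref{lemma:general_type} attaches to a fibration of general type on $X_{K'}$. There is a constant $c$, depending only on the triple, such that $\Nt_L(D,y)\leq ch_\varphi(y)+O(1)$ outside a proper closed subset. Choose $\delta$ with $\delta(1+c)<c_p$, and let $\sL$ be given by~(ii). On the image of a generic sequence in $X(\sL)$, Lemma~\ref{lemma:general_type} and \eqref{equation:V} give $c_ph_\varphi\leq\delta(1+c)h_\varphi+O(1)$. This is impossible, since $h_\varphi$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
Let $K_1$ be the given number field. For a fibration $f$ over a number field $L$ that is hereditarily of general type over $Y^\circ$, let $\Sigma_f(L)$ be the set of $y\in Y^\circ(L)$ whose fibre is $1$-soluble over $L$. We make three countable lists.
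\begin{enumerate}[label=(\alph*)]
\item Pairs $(X,X^\circ)$ over number fields in $\overline\QQ$, where $X$ is special with a rational point and $X^\circ\subset X$ is dense and open. Each pair is listed infinitely often.
\item One-dimensional test triples over finite Galois extensions $K'$ of $K_1$.
\item Fibrations over such fields $K'$, together with an open set $Y^\circ$ over which they are hereditarily of general type.
\end{enumerate}

Suppose that $K_i$ has been constructed. Let $(X,X^\circ)$ be the base change to $K_i$ of the $i$-th pair in~(a), if its ground field lies in $K_i$. Otherwise let it be $(\PP^1,\PP^1)$. Apply Proposition~\ref{proposition:main} over $K_i$, with $\delta=2^{-i}$ and with $p$ at least the dimension of the base of each of the first $i$ fibrations in~(c). We claim that, for large $j$, the field $K_{i+1}=L_j$ has the following properties with respect to the first $i$ entries of (b) and~(c).
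\begin{enumerate}[label=(\arabic*)]
\item The set $X^\circ(K_{i+1})$ is nonempty, and every element of $K_{i+1}\setminus K_i$ has height at least $i$.
\item For each triple and each $y\in(Y\setminus D)(K_iK')$,
\[
 \Nt_{K_iK'}(D,y)\leq(1+2^{-i})\Nt_{K_{i+1}K'}(D,y).
\]
\item For each triple and each $y\in Y(K_{i+1}K')\setminus Y(K_iK')$,
\[
 h_{K_Y+D}(y)\leq(1+2^{-i})\Nt_{K_{i+1}K'}(D,y)+2^{1-i}h_\varphi(y).
\]
\item For each fibration, the set $\Sigma_f(K_{i+1}K')$ is finite and equal to $\Sigma_f(K_iK')$.
\end{enumerate}

Properties (1) and (2) follow from the genericity of $(x_j)$ and from parts (i) and~(iv) of the proposition. Property (3) follows from parts (i) and (ii), since a proper closed subset of a curve is finite.

For (4), we first show that $\bigcup_j\Sigma_f(L_jK')$ is finite. Otherwise it contains a generic sequence of a positive-dimensional subvariety $Y'\subset Y^\circ_{\overline\QQ}$. This contradicts part (iii), applied to $f^{-1}(Y')\to Y'$ over a larger Galois extension. By part~(i), it follows that $\Sigma_f(L_jK')\subset Y(K_iK')$ for large $j$. By part (iv), every finite place of $K_iK'$ has an unramified extension to $L_jK'$. So a variety over $K_iK'$ is $1$-soluble over one of these fields if and only if it is $1$-soluble over the other. This proves the claim.

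Put $F=\bigcup_iK_i$. Every finite extension $E/F$ lies in $FK'$ for some finite Galois extension $K'/K_1$. Each step with $\dim X>0$ is a proper extension, so $F$ has infinite degree. By (1), the field $F$ has only finitely many elements of bounded height. This property passes to $E$ by considering minimal polynomials, which proves~(i).

By (1), statement (ii) holds for $E=F$. The general case follows by applying it to the Weil restriction of $X$ from $E$ to $F$. This variety has an $F$-point, and it is special because it is geometrically a product of special varieties.

For (iii), take $K'\supset L_0$ and a large integer $i_0$. Apply Theorem~\ref{theorem:vojta} to the points of $Y(K_{i_0}K')$, and apply (3) to every other point at the stage where it first appears. Using (2) at all later stages, we obtain a constant $c$ such that
\[
 h_{K_Y+D}(y)\leq\prod_{i'\geq i_0}(1+2^{-i'})\cdot\Nt_{K_iK'}(D,y)+2^{1-i_0}h_\varphi(y)+c
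\]
for all $i\geq i_0$ and all $y\in(Y\setminus D)(K_iK')$. The product tends to $1$ as $i_0\to\infty$, and the counting function is $O(h_\varphi+1)$ uniformly in $i$. Every number field $L$ with $L_0\subset L\subset E$ lies in some $K_iK'$, and then $\Nt_{K_iK'}\leq\Nt_L$ on $L$-points. This proves~(iii).

For (iv), choose $K'$ so that $f$ and $Y^\circ$ are defined over $K'$. Then $f(X(E))\cap Y^\circ$ lies in $\bigcup_i\Sigma_f(K_iK')$, which is finite by~(4).
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[ADK13]{ADK} D.~Abramovich, J.~Denef and K.~Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. \textbf{142} (2013), 257--271.

\bibitem[AV18]{AVA} D.~Abramovich and A.~V\'arilly-Alvarado, \emph{Campana points, Vojta's conjecture, and level structures on semistable abelian varieties}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 525--532.

\bibitem[BCJW]{BCJW} F.~Bartsch, F.~Campana, A.~Javanpeykar and O.~Wittenberg, \emph{The Weakly Special Conjecture contradicts orbifold Mordell, and hence the abc conjecture}, arXiv:2410.06643.

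\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bu94]{Bu} D.~Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem[Ca04]{Ca04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem[Ca05]{Ca05} F.~Campana, \emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. \textbf{117} (2005), 429--461.

\bibitem[Ca11]{Ca11} F.~Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu \textbf{10} (2011), 809--934.

\bibitem[CP19]{CP} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

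\bibitem[Ei88]{Ein} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[Fl84]{Fl} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. \textbf{59} (1984), 635--650.

\bibitem[GLP83]{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[HMX14]{HMX} C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[HT00]{HT} J.~Harris and Y.~Tschinkel, \emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem[Ja26]{J} A.~Javanpeykar, \emph{Calabi--Yau fibrations and orbifold Mordell}, arXiv:2611.27727.

\bibitem[JY23]{JY} W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, preprint, 2023.

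\bibitem[La04]{La} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[MR18]{MR} B.~Mazur and K.~Rubin, \emph{Diophantine stability}, with an appendix by M.~Larsen, Amer. J. Math. \textbf{140} (2018), 571--616.

\bibitem[Na04]{Na} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[OAI26a]{OAIA} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, github.com/openai/math.

\bibitem[OAI26b]{OAIM} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\QQ$-pairs}, preprint, September 2026, github.com/openai/math.

\bibitem[OAI26c]{OAIV} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026. Theorem numbers are as cited in A.~Desai, arXiv:2612.20755.

\bibitem[RTW]{RTW} E.~Rousseau, A.~Turchet and J.~T.-Y.~Wang, \emph{Nonspecial varieties and generalized Lang--Vojta conjectures}, arXiv:2001.10229.

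\bibitem[Si84]{Si} J.~Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem[Vo87]{Vo87} P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. \textbf{1239}, Springer, 1987.

\bibitem[Vo98]{Vo98} P.~Vojta, \emph{A more general abc conjecture}, Internat. Math. Res. Notices (1998), no.~21, 1103--1116.

\bibitem[Wi11]{Wi} M.~Widmer, \emph{On certain infinite extensions of the rationals with Northcott property}, Monatsh. Math. \textbf{162} (2011), 341--353.

\end{thebibliography}

\end{document}
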